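\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathfrak{G}_{\geq1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Composition operators between Hardy spaces of Dirichlet series]{Composition operators between different Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

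\begin{abstract}
We determine how much integrability is gained under a composition operator of positive characteristic on the Hardy spaces of Dirichlet series. Every symbol has an index $\kappa$, computed from the distribution of its boundary values, such that the operator from $\Hs^p$ to $\Hs^q$ is compact if $1<q/p<e^{2\kappa}$ and unbounded if $q/p>e^{2\kappa}$. At the critical ratio we give a necessary condition and a sufficient condition, each with the best constant, and show that between them the distribution does not decide boundedness. The main tool is an asymptotic formula for the logarithm of the norm in Bayart's hypercontractivity theorem.
\end{abstract}
\maketitle

\section{Introduction}
For $1\leq p<\infty$, the Hardy space $\Hs^p$ \cite{BAY02,HLS97} is the completion of the Dirichlet polynomials $f(s)=\sum_n a_nn^{-s}$ in the norm
$$\norm{f}_p=\left(\lim_{T\rightarrow\infty}\frac{1}{2T}\int_{-T}^T|f(it)|^p\,dt\right)^{\frac1p}.$$
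Write $\C_\theta=\{s:\Re s>\theta\}$. By a theorem of Gordon and Hedenmalm \cite{GH99}, see also \cite{QS15}, every bounded composition operator $C_\psi f=f\circ\psi$ on $\Hs^2$ has a symbol
$$\psi(s)=c_0s+\varphi(s),$$
where the characteristic $c_0$ is a non-negative integer and the Dirichlet series $\varphi$ converges uniformly in $\C_\varepsilon$ for every $\varepsilon>0$. When $c_0\geq1$, the only further requirement is that $\Re\varphi\geq0$ in $\C_0$. We denote the class of these symbols by $\G$.

Bayart \cite{BAY02} showed that each $\psi\in\G$ induces a contraction on every $\Hs^p$. He also discovered that the translations
$$T_\sigma f(s)=f(s+\sigma),\qquad\sigma>0,$$
map $\Hs^p$ into $\Hs^q$ for all finite $p$ and $q$. The same is then true of $C_\psi$ whenever $\psi$ has restricted range, that is, whenever $\inf_{\C_0}\Re\varphi>0$. This raises the problem of deciding which composition operators map $\Hs^p$ into $\Hs^q$, for given $p<q$.

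In the unit disk the problem was solved by Riedl \cite{RIE94}, see also Smith \cite{SMI96}. For Dirichlet series and $c_0=0$, Bayart and Brevig \cite{BB19} studied it through Carleson measures. For $c_0\geq1$, restricted range is, to our knowledge, the only sufficient condition in the literature, and no necessary condition has been given. We treat all symbols in $\G$.

The series $\varphi$ has a boundary function $\varphi^*$ on the infinite polytorus $\T^\infty$, which carries the Haar measure $m_\infty$. We set
$$D_\psi(\sigma)=m_\infty\{\Re\varphi^*<\sigma\},\qquad L_\psi(\sigma)=\log\frac{1}{D_\psi(\sigma)}\in[0,\infty],$$
and we define the index of the symbol as
$$\kappa(\psi)=\liminf_{\sigma\rightarrow0^+}\,\sigma\log^+L_\psi(\sigma)\in[0,\infty].$$

\begin{theorem}\label{threshold}
Let $\psi\in\G$ and $1\leq p<q<\infty$. If $q/p<e^{2\kappa(\psi)}$, then $C_\psi:\Hs^p\rightarrow\Hs^q$ is compact. If $q/p>e^{2\kappa(\psi)}$, then $C_\psi$ does not map $\Hs^p$ into $\Hs^q$.
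\end{theorem}

Thus integrability is gained precisely when $D_\psi$ decays at a doubly exponential rate, whereas in the disk the relevant rate is a power. Every value of the index is attained by a symbol with unrestricted range, see Example~\ref{example}.

Theorem~\ref{threshold} follows from a finer result, which also applies at the critical ratio. For $\tau>1$ let
\begin{equation}\label{defN}
N_\tau(\sigma)=\frac{16\tau}{(\tau-1)\log\tau}\,\sigma^3\tau^{\frac{1}{2\sigma}}.
\end{equation}

\begin{theorem}\label{critical}
Let $\psi(s)=c_0s+\varphi(s)\in\G$, $1\leq p<q<\infty$ and $\tau=q/p$.
\begin{enumerate}[(i)]
\item If $C_\psi$ maps $\Hs^p$ into $\Hs^q$, then\label{nec}
$$\liminf_{\sigma\rightarrow0^+}\frac{L_\psi(\sigma)}{N_\tau(\sigma)}\geq1.$$
\item If $\varphi$ depends on finitely many primes and this lower limit exceeds $1$, then $C_\psi:\Hs^p\rightarrow\Hs^q$ is compact.\label{fin}
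\item For arbitrary $\varphi$, the operator $C_\psi:\Hs^p\rightarrow\Hs^q$ is compact if\label{suf}
$$\liminf_{\sigma\rightarrow0^+}\frac{\sigma L_\psi(\sigma)}{N_\tau(\sigma)}>\frac e2.$$
\end{enumerate}
\end{theorem}

Part \eqref{fin}, together with Example~\ref{example}, shows that the constant in \eqref{nec} is optimal. Parts \eqref{nec} and \eqref{suf} differ by a factor of order $\sigma$, and for general symbols inside this window we give no criterion. Our next result shows that the window cannot be narrowed, and that no criterion in terms of the distribution of $\varphi^*$ exists there.

\begin{theorem}\label{sharp}
Let $1\leq p<q<\infty$, $\tau=q/p$ and $0<\lambda<e/2$. There are symbols $\psi_k(s)=s+\varphi_k(s)\in\G$, $k=1,2$, such that $\varphi_1^*$ and $\varphi_2^*$ have the same distribution,
$$\liminf_{\sigma\rightarrow0^+}\frac{\sigma L_{\psi_k}(\sigma)}{N_\tau(\sigma)}\geq\lambda,$$
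$C_{\psi_1}$ does not map $\Hs^p$ into $\Hs^q$, and $C_{\psi_2}:\Hs^p\rightarrow\Hs^q$ is compact.
\end{theorem}

The function \eqref{defN} comes from the following sharp form of Bayart's theorem.

\begin{theorem}\label{translation}
Let $1\leq p<q<\infty$ and $\tau=q/p$. Then
$$\log\norm{T_\sigma}_{p\rightarrow q}^q\sim N_\tau(\sigma),\qquad\sigma\rightarrow0^+,$$
uniformly for $\tau$ in compact subsets of $(1,\infty)$.
\end{theorem}

We prove this in Section~\ref{sectrans}. As in \cite{BAY02}, the starting point is Weissler's inequality \cite{WEI80}, which says that the primes above $\tau^{1/(2\sigma)}$ do not contribute to the norm. The main contribution comes from the primes just below this number, so we have to find the exact rate at which Weissler's inequality fails beyond its critical radius.

For $q<p$ boundedness is automatic. Compactness has the same description as in the disk \cite{GM04}.

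\begin{theorem}\label{down}
Let $\psi\in\G$ and $1\leq q<p<\infty$. Then $C_\psi:\Hs^p\rightarrow\Hs^q$ is compact if and only if $\Re\varphi^*>0$ almost everywhere.
\end{theorem}

Theorems~\ref{threshold}, \ref{critical} and \ref{down} are proved in Section~\ref{secmain}, and Theorem~\ref{sharp} in Section~\ref{secsharp}. In Section~\ref{seccount} we restate the results in terms of the averaged Nevanlinna counting function of \cite{BAY24,KOU22}.

\subsection*{Notation}
The letter $\ell$ always stands for a prime. We write $\norm{\cdot}_{p\rightarrow q}$ for the norm of an operator from $\Hs^p$ to $\Hs^q$, and $A\sim B$ if $A/B\rightarrow1$. The positive constants $c$ and $C$ need not be the same at each occurrence.

\section{Background material}
\subsection{Dilations in the disk}
For a holomorphic function $f$ in the unit disk and $0<\rho<1$, put $f_\rho(z)=f(\rho z)$. Weissler's inequality \cite{WEI80} states that, for $0<p\leq q<\infty$,
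\begin{equation}\label{weissler}
\norm{f_\rho}_{H^q}\leq\norm{f}_{H^p},\qquad\rho^2\leq\frac pq.
\end{equation}
For $\tau=q/p>1$ we define
$$A(\tau,\rho)=\log\sup\left\{\norm{f_\rho}_{H^q}^q:\norm{f}_{H^p}\leq1\right\}\geq0.$$
The supremum is attained, by Montel's theorem. Dividing $f$ by its Blaschke product preserves $\norm{f}_{H^p}$ and does not decrease $|f|$, so there is an extremal function without zeros. Passing to $f^{p/2}$, we see that $A$ depends on $p$ and $q$ only through $\tau$. By \eqref{weissler} and the pointwise estimate
\begin{equation}\label{point}
|f(z)|^p\leq\frac{\norm{f}_{H^p}^p}{1-|z|^2},
\end{equation}
we have
\begin{equation}\label{crude}
A(\tau,\rho)=0\quad\text{if }\rho^2\leq\frac1\tau,\qquad A(\tau,\rho)\leq\tau\log\frac{1}{1-\rho^2}\quad\text{for all }\rho.
\end{equation}

\subsection{The infinite polytorus and boundary values}
We refer to \cite{HLS97,QQ20} for the following facts. We regard $\chi\in\T^\infty$ as a character of the multiplicative group of positive rationals, with coordinates $\chi(\ell)$. The character $n\mapsto n^{-it}$ is denoted by $e_t$. For $f(s)=\sum_na_nn^{-s}$ we write
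$$f_\chi(s)=\sum_{n\geq1}a_n\chi(n)n^{-s}.$$
The Bohr lift sends $f$ to the function $f^*$ on $\T^\infty$ with Fourier series $\sum_na_n\chi(n)$. It is an isometry of $\Hs^p$ onto $H^p(\T^\infty)$. This includes the algebra $\Hs^\infty$ of Dirichlet series that are bounded in $\C_0$. For $f\in\Hs^\infty$ one has $f^*(\chi)=\lim_{\sigma\rightarrow0^+}f_\chi(\sigma)$ almost everywhere \cite{SS09}, and $f^*\neq0$ almost everywhere unless $f=0$.

Let $\psi(s)=c_0s+\varphi(s)\in\G$. Applying the above to $1/(1+\varphi)\in\Hs^\infty$, we see that the limit
$$\varphi^*(\chi)=\lim_{\sigma\rightarrow0^+}\varphi_\chi(\sigma)$$
exists and is finite almost everywhere. We write $\varphi^*=u+iv$, so that $u\geq0$. For every real $x\geq1$ the function $x^{-\varphi}$ belongs to $\Hs^\infty$ and its Bohr lift is $x^{-\varphi^*}$. Consequently, if $\sum_n|a_n|<\infty$, then
\begin{equation}\label{lift}
(C_\psi f)^*(\chi)=f_{\chi^{c_0}}(\varphi^*(\chi))
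\end{equation}
almost everywhere, compare \cite{BP20}. By the closed graph theorem, $C_\psi$ maps $\Hs^p$ into $\Hs^q$ if and only if it is bounded between these spaces.

\subsection{The product formula}
Under the Bohr lift, $T_\sigma$ dilates the variable $\chi(\ell)$ by $\ell^{-\sigma}$. It is a contraction on every $\Hs^p$, and for $p<q$
\begin{equation}\label{product}
\log\norm{T_\sigma}_{p\rightarrow q}^q=\sum_\ell A(\tau,\ell^{-\sigma}).
\end{equation}
This is the tensorization argument of Bonami \cite{BON70}, as used in \cite{BAY02}. Indeed, if $R$ and $S$ are dilations in two disjoint groups of variables $z$ and $w$, then Minkowski's integral inequality gives
$$\norm{SRF}_{L^q}\leq\norm{S}\,\big\lVert\norm{RF}_{L^p_w}\big\rVert_{L^q_z}\leq\norm{S}\,\big\lVert\norm{RF}_{L^q_z}\big\rVert_{L^p_w}\leq\norm{S}\norm{R}\norm{F}_{L^p}.$$
Induction yields the upper bound in \eqref{product}, and products of functions of one variable yield the lower bound.

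By \eqref{crude} the sum in \eqref{product} has finitely many non-zero terms. Furthermore, $T_\sigma:\Hs^p\rightarrow\Hs^q$ is compact for all $1\leq p,q<\infty$. To see this, factor $T_\sigma=T_{\sigma/3}^3$ as $\Hs^p\rightarrow\Hs^2\rightarrow\Hs^2\rightarrow\Hs^q$, where the middle map is a compact diagonal operator.

\section{How large is the norm of a translation?}\label{sectrans}
We begin with the case of equality in \eqref{weissler}.

\begin{lemma}\label{equality}
Let $\tau>1$ and $\rho=\tau^{-1/2}$. If $f$ has no zeros in the disk and $\norm{f}_{H^2}\leq1\leq\norm{f_\rho}_{H^{2\tau}}$, then $|f(0)|=1$.
\end{lemma}
\begin{proof}
Let $\Phi(t)=\norm{f_{t^{-1/2}}}_{H^{2t}}$ for $t>1$. By \eqref{weissler}, $\Phi$ is non-increasing and at most $1$. Hence $\Phi=1$ on $(1,\tau]$. Since $f$ has no zeros, $\Phi$ is real analytic, so $\Phi=1$ on $(1,\infty)$. Finally, $\Phi(t)\rightarrow|f(0)|$ as $t\rightarrow\infty$.
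\end{proof}

\begin{lemma}\label{second}
Let $\rho^2=e^x/\tau$. As $x\rightarrow0^+$,
$$A(\tau,\rho)\sim\frac{\tau x^2}{\tau-1},$$
uniformly for $\tau$ in compact subsets of $(1,\infty)$. The same asymptotic formula holds for $\log\left(\norm{f_\rho}^q_{H^q}/\norm{f}^q_{H^p}\right)$, where $q=\tau p$ and
\begin{equation}\label{test}
f(z)=\exp\left(\frac{2\alpha z}{p}\right),\qquad\alpha=\sqrt{\frac{2x}{\tau-1}}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $p=2$. Put
$$\Delta(f)=\log\norm{f_\rho}_{H^{2\tau}}^{2\tau}-\tau\log\norm{f}_{H^2}^2.$$
We have $\log\norm{e^{\alpha z}}^2_{H^2}=\alpha^2-\alpha^4/4+O(\alpha^6)$. For the function \eqref{test}, $f_\rho^\tau=e^{\tau\rho\alpha z}$, and therefore
$$\Delta(f)=\tau(e^x-1)\alpha^2-\frac{\tau(\tau e^{2x}-1)}{4}\alpha^4+O(\alpha^6)=\frac{\tau x^2}{\tau-1}+O(x^3).$$

For the upper bound it is enough to consider sequences $x_k\rightarrow0^+$ and $\tau_k\rightarrow\tau_\infty>1$. Let $f_k$ be corresponding extremal functions, without zeros and of norm $1$ in $H^2$. Any locally uniform limit $f$ of a subsequence satisfies $\norm{f}_{H^2}\leq1\leq\norm{f_\rho}_{H^{2\tau_\infty}}$ with $\rho=\tau_\infty^{-1/2}$, and it has no zeros by Hurwitz's theorem. Lemma~\ref{equality} shows that $|f_k(0)|\rightarrow1$, so $f_k/f_k(0)\rightarrow1$ in $H^2$.

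We drop the index $k$ and normalize the extremal function as
$$f(z)=1+az+bz^2+h(z),\qquad h\in z^3H^2,\qquad\eta^2=|a|^4+|b|^2+\norm{h}_{H^2}^2\rightarrow0.$$
On the one hand,
\begin{equation}\label{exp1}
\log\norm{f}^2_{H^2}=|a|^2-\frac{|a|^4}{2}+|b|^2+\norm{h}_{H^2}^2+O(\eta^3).
\end{equation}
On the other hand, $\rho$ stays away from $1$, so $\norm{h_\rho}_{H^\infty}=O(\eta)$. The binomial series gives
$$f_\rho^\tau=1+\tau\rho az+\tau\rho^2\left(b+\frac{\tau-1}{2}a^2\right)z^2+\tau h_\rho+R,$$
where $R\in z^2H^\infty$ and $\norm{R}_{H^\infty}=O(\eta^{3/2})$. Since $\tau^2\rho^2=\tau e^x$, $\tau^2\rho^4=1+o(1)$ and $\norm{h_\rho}_{H^2}\leq\rho^2\norm{h}_{H^2}$, Parseval's identity yields
\begin{equation}\label{exp2}
\log\norm{f_\rho^\tau}^2_{H^2}\leq\tau e^x|a|^2-\frac{\tau^2|a|^4}{2}+\left|b+\frac{\tau-1}{2}a^2\right|^2+\norm{h}_{H^2}^2+o(\eta^2).
\end{equation}
With $\beta=b-a^2/2$ we have the identity
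$$\left|b+\frac{\tau-1}{2}a^2\right|^2-\tau|b|^2=\frac{\tau(\tau-1)}{4}|a|^4-(\tau-1)|\beta|^2.$$
Hence \eqref{exp1} and \eqref{exp2} imply that
$$\Delta(f)\leq\tau(e^x-1)|a|^2-\frac{\tau(\tau-1)}{4}|a|^4-(\tau-1)\left(|\beta|^2+\norm{h}_{H^2}^2\right)+o(\eta^2).$$
The negative terms absorb the error, because $\eta^2\leq2(|a|^4+|\beta|^2+\norm{h}_{H^2}^2)$. Thus
\begin{equation*}
\Delta(f)\leq\max_{t\geq0}\left(\tau(e^x-1)t-(1-o(1))\frac{\tau(\tau-1)}{4}t^2\right)=(1+o(1))\frac{\tau x^2}{\tau-1}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{translation}}]
Let $P=\tau^{1/(2\sigma)}$ and $x_\ell=2\sigma\log(P/\ell)$, so that $\ell^{-2\sigma}=e^{x_\ell}/\tau$. By \eqref{crude}, the primes $\ell\geq P$ contribute nothing to \eqref{product}, and the primes $\ell\leq\sigma^4P$ contribute
$$O\left(\sigma^4P\log\frac1\sigma\right)=o(N_\tau(\sigma)).$$
For the remaining primes, $0<x_\ell\leq8\sigma\log(1/\sigma)$, so Lemma~\ref{second} applies uniformly. By the prime number theorem and partial summation,
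$$\sum_{\sigma^4P<\ell<P}\log^2\frac P\ell\sim\frac{P}{\log P}\int_0^1\log^2t\,dt=\frac{4\sigma P}{\log\tau}.$$
Therefore
\begin{equation*}
\log\norm{T_\sigma}_{p\rightarrow q}^q\sim\frac{\tau}{\tau-1}\cdot4\sigma^2\cdot\frac{4\sigma P}{\log\tau}=N_\tau(\sigma).\qedhere
\end{equation*}
\end{proof}

We will use the uniformity in $\tau$ in the following form.

\begin{corollary}\label{moving}
Fix $1\leq p<q<\infty$ and $y\in\mathbb{R}$. Let $\tau=q/p$ and $r=q(1+2y\sigma)$. Then
$$\log\norm{T_\sigma}_{p\rightarrow r}^r\sim e^yN_\tau(\sigma),\qquad\sigma\rightarrow0^+.$$
Moreover, for small $\sigma$ there is a Dirichlet polynomial $g$, supported on the odd primes, such that $|g_\chi'(s)|\leq e^{C/\sigma}$ for $\Re s\geq0$ and all $\chi$, and such that $f=e^g/\norm{e^g}_p$ satisfies
$$\log\norm{T_\sigma f}_r^r\sim e^yN_\tau(\sigma).$$
\end{corollary}
\begin{proof}
Put $\tau'=r/p$. Since $(1+2y\sigma)^{1/(2\sigma)}\rightarrow e^y$, we have $N_{\tau'}(\sigma)\sim e^yN_\tau(\sigma)$, and the first claim follows. For the second, define $P$ and $x_\ell$ as in the last proof, with $\tau'$ in place of $\tau$, and take
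$$g(s)=\frac2p\sum_{\sigma^4P<\ell<P}\sqrt{\frac{2x_\ell}{\tau'-1}}\,\ell^{-s}.$$
Then $e^g$ is a product of the functions \eqref{test} in separate variables, and the same summation applies. For small $\sigma$ we have $\sigma^4P>2$ and the coefficients of $g$ are at most $1$, so $|g_\chi'|\leq P^2$.
\end{proof}

\section{From translations to general symbols}\label{secmain}
Throughout this section $\psi(s)=c_0s+\varphi(s)\in\G$, $\varphi^*=u+iv$, and $f$ is a Dirichlet polynomial.

\subsection{A localized subordination principle}
On the set where $u\geq\sigma$, the operator $C_\psi$ behaves as if its symbol had restricted range.

\begin{lemma}\label{local}
Let $0<\delta<\sigma$ and $1\leq r<\infty$. Then
$$\int_{\{u\geq\sigma\}}|(C_\psi f)^*|^r\,dm_\infty\leq\frac{\sigma}{\sigma-\delta}\norm{T_\delta f}_r^r.$$
\end{lemma}
\begin{proof}
For a continuous function $h$ on $\T^\infty$, put
$$\mathcal{P}h(\chi)=\frac1\pi\int_{-\infty}^{\infty}h\left(\chi^{c_0}e_{v(\chi)+tu(\chi)}\right)\frac{dt}{1+t^2}.$$
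We claim that
\begin{equation}\label{mean}
\int_{\T^\infty}\mathcal{P}h\,dm_\infty=\int_{\T^\infty}h\,dm_\infty.
\end{equation}
This is clear for constants. If $h(\chi)=\chi(x)$ for a rational $x>1$, then $\mathcal{P}h(\chi)=\chi(x^{c_0})x^{-\varphi^*(\chi)}$. This function has mean zero, since $x^{-\varphi}\in\Hs^\infty$ and $x^{c_0}n\neq1$ for all positive integers $n$. Conjugation handles $x<1$, and \eqref{mean} follows from the Stone--Weierstrass theorem.

Now let $g=T_\delta f$ and $h=|g^*|^r$. The function $|g_{\chi^{c_0}}|^r$ is bounded and subharmonic in $\C_0$, with boundary values $h(\chi^{c_0}e_t)$. If $u=u(\chi)\geq\sigma$, then \eqref{lift} gives
$$|(C_\psi f)^*(\chi)|^r=|g_{\chi^{c_0}}(u-\delta+iv)|^r\leq\frac1\pi\int_{-\infty}^\infty\frac{(u-\delta)\,h(\chi^{c_0}e_{v+t})}{(u-\delta)^2+t^2}\,dt\leq\frac{u}{u-\delta}\mathcal{P}h(\chi).$$
As $u/(u-\delta)\leq\sigma/(\sigma-\delta)$, it remains to integrate and use \eqref{mean}.
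\end{proof}

\begin{corollary}\label{compact}
Let $1\leq p,q<\infty$. The operator $C_\psi:\Hs^p\rightarrow\Hs^q$ is compact if
$$\lim_{\sigma\rightarrow0^+}\sup_{\norm{f}_p\leq1}\int_{\{u<\sigma\}}|(C_\psi f)^*|^q\,dm_\infty=0.$$
\end{corollary}
\begin{proof}
Let $R_\sigma f=\mathbf{1}_{\{u\geq\sigma\}}(C_\psi f)^*$. By Lemma~\ref{local}, $\norm{R_\sigma f}_{L^q}\leq2\norm{T_{\sigma/2}f}_q$. Since $T_{\sigma/2}$ is compact, $R_\sigma$ extends to a compact operator from $\Hs^p$ to $L^q(\T^\infty)$. By hypothesis, $f\mapsto(C_\psi f)^*$ is the limit of these operators in norm.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{down}}]
Since $C_\psi$ is a contraction on $\Hs^p$, H\"older's inequality gives
$$\int_{\{u<\sigma\}}|(C_\psi f)^*|^q\,dm_\infty\leq D_\psi(\sigma)^{1-\frac qp}\norm{f}_p^q.$$
If $u>0$ almost everywhere, Corollary~\ref{compact} applies. Conversely, $n^{-s}$ tends weakly to $0$ in $\Hs^p$, while
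\begin{equation*}
\norm{C_\psi(n^{-s})}_q^q=\int_{\T^\infty}n^{-qu}\,dm_\infty\rightarrow m_\infty\{u=0\}.\qedhere
\end{equation*}
\end{proof}

\subsection{The case $p<q$}
For necessity we rotate the test function by an independent character $\omega$. The symbol does not depend on $\omega$, so averaging removes everything except the distribution of $u$. For sufficiency the set where $u$ is small may be correlated with the test function, and H\"older's inequality accounts for this at the cost of a factor of order $\sigma$.

\begin{proof}[\textbf{Proof of Theorem \ref{critical}}]
We write $N=N_\tau$.

\eqref{nec} Every $f_\omega$, $\omega\in\T^\infty$, has the same norm as $f$. By \eqref{lift}, Tonelli's theorem and the invariance of $m_\infty$,
\begin{align*}
\norm{C_\psi}_{p\rightarrow q}^q\norm{f}_p^q&\geq\int_{\T^\infty}\int_{\T^\infty}\left|f_{\omega\chi^{c_0}}(\varphi^*(\chi))\right|^q\,dm_\infty(\omega)\,dm_\infty(\chi)\\
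&=\int_{\T^\infty}\norm{T_{u(\chi)}f}_q^q\,dm_\infty(\chi)\geq D_\psi(\sigma)\norm{T_\sigma f}_q^q.
\end{align*}
Thus $L_\psi(\sigma)\geq\log\norm{T_\sigma}_{p\rightarrow q}^q-C$, and Theorem~\ref{translation} gives the claim.

For the other two parts, let
$$\sigma_k=\frac{1}{\sqrt k},\qquad E_k=\{\sigma_{k+1}\leq u<\sigma_k\},\qquad I_k=\sup_{\norm{f}_p\leq1}\int_{E_k}|(C_\psi f)^*|^q\,dm_\infty.$$
Either hypothesis implies that $u>0$ almost everywhere. By Corollary~\ref{compact} it is therefore enough to prove that $\sum_kI_k<\infty$, and we will show that $I_k\leq e^{-cN(\sigma_k)}$ for large $k$. Note that $\log k=o(N(\sigma_k))$, and that $N(\sigma_{k+1})\sim N(\sigma_k)$ because $\sqrt{k+1}-\sqrt k\rightarrow0$.

\eqref{fin} Suppose that $\varphi$ depends only on the primes in a finite set $S$. Fix the coordinates $\chi(\ell)$, $\ell\in S$. This fixes $\varphi^*=u+iv$. In the polynomial $f^*$, substitute $\chi(\ell)^{c_0}\ell^{-\varphi^*}$ for the variable of each $\ell\in S$. The result is the Bohr lift of a Dirichlet polynomial $g$ in the other primes, and \eqref{point} gives
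$$\norm{g}_p^p\leq\prod_{\ell\in S}\frac{1}{1-\ell^{-2u}}\,\norm{f}_p^p.$$
The map $\chi\mapsto\chi^{c_0}e_v$ preserves the Haar measure of the remaining coordinates. Hence the integral of $|(C_\psi f)^*|^q$ over those coordinates equals $\norm{T_ug}_q^q$. It follows that
$$I_k\leq C\sigma_{k+1}^{-\tau|S|}\norm{T_{\sigma_{k+1}}}_{p\rightarrow q}^qD_\psi(\sigma_k)=\exp\left((1+o(1))N(\sigma_k)-L_\psi(\sigma_k)\right),$$
which is the required bound.

\eqref{suf} Let $\delta=\sigma_{k+2}$ and $r=q(1+2\delta)$. We have $\sigma_{k+1}/(\sigma_{k+1}-\delta)\leq Ck$. By H\"older's inequality and Lemma~\ref{local},
$$I_k\leq D_\psi(\sigma_k)^{1-\frac qr}\left(Ck\norm{T_\delta}_{p\rightarrow r}^r\right)^{\frac qr}.$$
Here $1-q/r\sim2\sigma_k$. Corollary~\ref{moving} with $y=1$ yields, for large $k$,
\begin{equation*}
\log I_k\leq(e+o(1))N(\sigma_k)-(2+o(1))\sigma_kL_\psi(\sigma_k)\leq-cN(\sigma_k).\qedhere
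\end{equation*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{threshold}}]
By \eqref{defN}, $\sigma\log N_\tau(\sigma)\rightarrow\frac12\log\tau$. If $\kappa(\psi)>\frac12\log\tau$, then $\sigma L_\psi(\sigma)/N_\tau(\sigma)\rightarrow\infty$ and Theorem~\ref{critical}~\eqref{suf} applies. If $C_\psi$ maps $\Hs^p$ into $\Hs^q$, then Theorem~\ref{critical}~\eqref{nec} gives $\kappa(\psi)\geq\frac12\log\tau$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}
We construct a symbol whose real part is small only where the functions of Corollary~\ref{moving} are large. We keep the notation $N=N_\tau$. The first step is to locate these sets.

\begin{lemma}\label{peak}
Let $0<\lambda<e/2$. There are constants $c,C>0$ with the following property. For every small $\sigma$ there are a Dirichlet polynomial $g$, supported on the odd primes, and an open set $E\subset\T^\infty$, independent of $\chi(2)$, such that $|g'_\chi(s)|\leq e^{C/\sigma}$ for $\Re s\geq0$ and all $\chi$, and
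$$m_\infty(E)\leq e^{-\lambda N(\sigma)/\sigma},\qquad\int_E|f_\chi(\sigma)|^q\,dm_\infty(\chi)\geq e^{cN(\sigma)},$$
where $f=e^g/\norm{e^g}_p$.
\end{lemma}
\begin{proof}
Choose $y\in(0,1)$ and $\eta>0$ such that
$$e^y-\eta>2\lambda,\qquad y(e^y+\eta)<e^y.$$
Let $r$, $g$ and $f$ be given by Corollary~\ref{moving}. Write $N=N(\sigma)$ and
$$G(\chi)=|f_\chi(\sigma)|,\qquad X=\frac{2q\sigma}{N}\log G,\qquad d\nu=\frac{G^r\,dm_\infty}{\norm{G}_{L^r}^r}.$$
For each fixed real $t$, Corollary~\ref{moving}, applied with $y+t$ and with $y$, gives
$$\int_{\T^\infty}e^{tNX}\,d\nu=\frac{1}{\norm{G}_{L^r}^r}\int_{\T^\infty}G^{q(1+2(y+t)\sigma)}\,dm_\infty\leq\exp\left(\left(e^{y+t}-e^y+o(1)\right)N\right).$$
Let $E=\{|X-e^y|<\eta\}$. Chebyshev's inequality, for small $t$ of both signs, shows that $\nu(E)\rightarrow1$. Since $G^{r-q}=e^{yNX}$,
$$\int_EG^q\,dm_\infty\geq\nu(E)\norm{G}_{L^r}^re^{-y(e^y+\eta)N}\geq e^{cN}.$$
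Also $G^q=e^{NX/(2\sigma)}$, and $\norm{G}_{L^q}^q\leq e^{2N}$ by Theorem~\ref{translation}. Hence, for small $\sigma$,
\begin{equation*}
m_\infty(E)\leq\exp\left(2N-\frac{(e^y-\eta)N}{2\sigma}\right)\leq e^{-\lambda N/\sigma}.\qedhere
\end{equation*}
\end{proof}

In finitely many variables the next lemma is due to Rudin \cite[Chapter~3]{RUD69}. We include the standard argument, compare \cite{ALE84}, which does not depend on the dimension.

\begin{lemma}\label{modulus}
Let $h:\T^\infty\rightarrow[\frac12,1]$ be lower semicontinuous and independent of $\chi(2)$. There is $F\in\Hs^\infty$, supported on the odd integers, such that $|F^*|=h$ almost everywhere.
\end{lemma}
\begin{proof}
We work in the variables $\chi(\ell)$, $\ell\geq3$. Let $F_0=0$, and suppose that $F_n$ is an analytic polynomial with $|F_n|<h$ everywhere. The function $h-|F_n|$ is positive and lower semicontinuous, so it is an increasing limit of positive continuous functions. Hence there is a trigonometric polynomial $Q_n$ with
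$$|Q_n|<h-|F_n|,\qquad\norm{Q_n}_{L^2}\geq\tfrac12\norm{h-|F_n|}_{L^2}.$$
After multiplying $Q_n$ by a monomial, we may assume that it is analytic and that its spectrum is disjoint from that of $F_n$. Put $F_{n+1}=F_n+Q_n$. Then $|F_{n+1}|<h$, and orthogonality gives $\sum_n\norm{Q_n}_{L^2}^2\leq1$. Thus $F_n$ converges in $H^2(\T^\infty)$ and $|F_n|\rightarrow h$ in $L^2$. The limit is the Bohr lift of the required function.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Take a sequence $\frac13>\sigma_1>\sigma_2>\dots\rightarrow0$, with $g_j$, $f_j$ and $E_j$ given by Lemma~\ref{peak}. Let $E_j'=E_j\setminus\bigcup_{i>j}E_i$. If the sequence decreases fast enough, then for every $j$
\begin{equation}\label{fast}
\sum_{i\geq j}m_\infty(E_i)\leq2e^{-\lambda N(\sigma_j)/\sigma_j},\qquad\int_{E_j'}|(f_j)_\chi(\sigma_j)|^q\,dm_\infty(\chi)\geq\frac12e^{cN(\sigma_j)}.
\end{equation}
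We apply Lemma~\ref{modulus} to
$$h=\max\left(\frac12,\ \sup_j\frac{1-\sigma_j}{1+\sigma_j}\mathbf{1}_{E_j}\right),$$
and we define
$$\varphi_1(s)=\frac{1-2^{-s}F(s)}{1+2^{-s}F(s)}.$$
This Dirichlet series has positive real part in $\C_0$ and is bounded in every $\C_\varepsilon$. By Bohr's theorem \cite{QQ20} it converges uniformly in every $\C_\varepsilon$, so $\psi_1(s)=s+\varphi_1(s)$ belongs to $\G$.

We have $\Re\varphi_1^*\geq(1-h)/(1+h)$ almost everywhere. For $\sigma<\frac13$, almost every point with $\Re\varphi_1^*<\sigma$ therefore lies in some $E_j$ with $\sigma_j<\sigma$. The function $N(\sigma)/\sigma$ is decreasing for small $\sigma$, so \eqref{fast} gives
$$D_{\psi_1}(\sigma)\leq2e^{-\lambda N(\sigma)/\sigma}$$
for small $\sigma$. This proves the claim about $L_{\psi_1}$.

Now fix the coordinates $\chi(\ell)$, $\ell\geq3$, of a point of $E_j'$ at which $|F^*|=h$. Then
$$\chi(2)F^*(\chi)=\frac{1-\sigma_j}{1+\sigma_j}e^{i\theta},$$
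where $\theta$ is uniformly distributed on $[-\pi,\pi]$ as $\chi(2)$ varies. Let $C$ be the constant of Lemma~\ref{peak}. If $|\theta|\leq e^{-C/\sigma_j}$, then $|\varphi_1^*(\chi)-\sigma_j|\leq2e^{-C/\sigma_j}$, and the bound on the derivative of $g_j$ implies that
$$|(f_j)_\chi(\varphi_1^*(\chi))|\geq e^{-2}|(f_j)_\chi(\sigma_j)|.$$
By \eqref{lift} and \eqref{fast},
$$\norm{C_{\psi_1}f_j}_q^q\geq\frac{e^{-2q}}{2\pi}\exp\left(cN(\sigma_j)-\frac{C}{\sigma_j}\right)\rightarrow\infty.$$
Since $\norm{f_j}_p=1$, the operator $C_{\psi_1}$ does not map $\Hs^p$ into $\Hs^q$.

Finally, let $W$ be an outer function in the disk whose modulus on the circle has the same distribution as $h$, and set
$$\varphi_2(s)=\frac{1-2^{-s}W(3^{-s})}{1+2^{-s}W(3^{-s})}.$$
The variables $\chi(2)F^*(\chi)$ and $\chi(2)W(\chi(3))$ have rotation invariant distributions, and their moduli are equally distributed. Hence $\varphi_1^*$ and $\varphi_2^*$ have the same distribution. In particular $L_{\psi_2}(\sigma)/N(\sigma)\rightarrow\infty$. As $\varphi_2$ depends on two primes, $C_{\psi_2}:\Hs^p\rightarrow\Hs^q$ is compact by Theorem~\ref{critical}~\eqref{fin}.
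\end{proof}

\section{The counting function and examples}\label{seccount}
In the disk, the criterion for boundedness from $H^p$ to $H^q$ is that the Nevanlinna counting function be $O\left((1-|w|)^{q/p}\right)$ as $|w|\rightarrow1$ \cite{RIE94,SMI96}. Our results can be put in a similar form. For $\psi\in\G$, let $\psi_\chi(s)=c_0s+\varphi_\chi(s)$ and
$$M_\psi(\sigma)=\int_{\T^\infty}\sum_{\substack{\psi_\chi(s)=\sigma\\\Re s>0}}\Re s\,dm_\infty(\chi),\qquad\sigma>0,$$
where solutions are counted with multiplicity. Bayart \cite{BAY03} proved that $M_\psi(\sigma)\leq\sigma/c_0$. Stanton's formula and the averaging identity of Kouroupis \cite[Section~2.5 and Lemma~4.5]{KOU22}, applied to $n^{-s}$, give
\begin{equation}\label{stanton}
\norm{C_\psi(n^{-s})}_2^2=4c_0(\log n)^2\int_0^\infty n^{-2\sigma}M_\psi(\sigma)\,d\sigma,\qquad n\geq2.
\end{equation}

\begin{proposition}\label{counting}
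Let $\psi\in\G$. For almost every $\sigma>0$,
$$c_0M_\psi(\sigma)=\int_0^\sigma D_\psi(t)\,dt.$$
\end{proposition}
\begin{proof}
The right-hand side equals $J(\sigma)=\int_{\T^\infty}(\sigma-u)_+\,dm_\infty$. For $x>0$, Tonelli's theorem gives
$$x^2\int_0^\infty e^{-x\sigma}J(\sigma)\,d\sigma=\int_{\T^\infty}e^{-xu}\,dm_\infty.$$
By \eqref{lift} and \eqref{stanton}, the Laplace transform of $c_0M_\psi-J$ vanishes at the points $2\log n$, $n\geq2$. It is bounded and holomorphic in $\C_1$, and these points violate the Blaschke condition. Hence it vanishes identically.
\end{proof}

We now modify $M_\psi$ on a null set so that it is continuous. Then, for small $\sigma$,
$$\sigma^3D_\psi(\sigma-\sigma^3)\leq c_0M_\psi(\sigma)\leq\sigma D_\psi(\sigma).$$
Since $N_\tau(\sigma-\sigma^3)\sim N_\tau(\sigma)$, Theorems~\ref{threshold}, \ref{critical} and \ref{sharp} hold with $\log(1/M_\psi)$ in place of $L_\psi$. In particular,
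$$\kappa(\psi)=\liminf_{\sigma\rightarrow0^+}\,\sigma\log\log\frac{1}{M_\psi(\sigma)}.$$
Furthermore, $c_0M_\psi(\sigma)/\sigma\rightarrow m_\infty\{u=0\}$. The condition $M_\psi(\sigma)=o(\sigma)$ is necessary but not sufficient for compactness on $\Hs^2$ \cite{KOU22}. By Theorem~\ref{down}, it characterizes compactness from $\Hs^p$ to $\Hs^q$ for $q<p$.

\begin{example}\label{example}
Let $U$ be a bounded non-negative function on the unit circle. Let $\Phi$ be a holomorphic function in the disk whose real part is the Poisson integral of $U$. Then
$$\psi(s)=c_0s+\Phi(2^{-s})\in\G$$
for every $c_0\geq1$, and $\Re\varphi^*$ has the same distribution as $U$. Thus the behavior of $D_\psi$ near $0$ can be prescribed freely. For $0<\kappa<\infty$, the choice
$$U(e^{i\theta})=\frac{\kappa}{\log\log\left(e^e\pi/|\theta|\right)},\qquad0<|\theta|\leq\pi,$$
gives a symbol with unrestricted range and $L_\psi(\sigma)=e^{\kappa/\sigma}-e$ for $\sigma\leq\kappa$. By Theorem~\ref{critical}, $C_\psi$ maps $\Hs^p$ into $\Hs^q$ if and only if $q/p\leq e^{2\kappa}$.

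If instead $L_\psi(\sigma)=\sigma^4e^{\kappa/\sigma}$ near $0$, the condition becomes $q/p<e^{2\kappa}$. If $L_\psi(\sigma)=1/\sigma$ near $0$, the index is $0$ and no integrability is gained. Finally, $L_\psi(\sigma)=e^{1/\sigma^2}$ gives a symbol with unrestricted range such that $C_\psi:\Hs^p\rightarrow\Hs^q$ is compact for all $1\leq p<q<\infty$.
\end{example}

\end{document}
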